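\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{The List Packing Conjecture for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a $k$-choosable graph with maximum degree $\Delta$ has list
packing number $O(k+\log\Delta)$: lists of this size can always be partitioned
into proper colorings. This proves the List Packing Conjecture of Cambie, Cames
van Batenburg, Davies and Kang for all regular graphs. For an arbitrary
$k$-choosable graph we obtain the bound $O(k^2\log^2k)$, in place of an
exponential one. Both results rest on a local version of the random partition
of the colors, whose cost does not depend on the number of vertices.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, logarithms are natural, and
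$[n]=\{1,\ldots,n\}$. Suppose that each vertex $v$ of a graph $G=(V,E)$ has a
list $S(v)$ of colors. A {\em choice} is a proper coloring $f$ with
$f(v)\in S(v)$ for all $v$. The graph is {\em $k$-choosable} if a choice exists
whenever all lists have size at least $k$, and the least such $k$ is the
{\em choice number} $ch(G)$.

Does a graph which always admits one choice admit many choices at once, when
the lists are proportionally longer? Erd\H{o}s, Rubin and Taylor~\cite{ERT}
asked this for $(a:b)$-choosability, where every vertex takes $b$ colors from a
list of size $a$, and adjacent vertices take disjoint sets. Gutner and
Tarsi~\cite{GT} studied their question together with strong colorings. It is
now known that a $k$-choosable graph need not be
$(2k:2)$-choosable~\cite{DHS,GX,HL}.

We treat the form of the question in which the lists must be used up. If all
lists have size $K$, a {\em packing} is a sequence of choices $f_1,\ldots,f_K$
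with $\{f_1(v),\ldots,f_K(v)\}=S(v)$ for every $v$. The {\em list packing
number} $ch^*(G)$ is the least $K$ such that every family of lists of size $K$
has a packing. This is a strong coloring problem: take the pairs $(v,c)$ with
$c\in S(v)$, join $(u,c)$ to $(v,c)$ when $uv\in E$, and append a clique on each
list. The packings are the proper $K$-colorings of the resulting graph.

The parameter was suggested by Alon, Fellows and Hare~\cite{AFH}. Cambie, Cames
van Batenburg, Davies and Kang~\cite{CCDK} began its study and posed the
following problem.

\medskip\noindent
{\bf List Packing Conjecture.} {\em There is a constant $C$ such that
$ch^*(G)\leq C\cdot ch(G)$ for every graph $G$.}

\medskip
It is proved in~\cite{CCDK} that $ch^*(G)$ is at most twice the degeneracy, at
most $1+\Delta(G)+ch(G)$, and at most $(5+o(1))\chi_f(G)\log|V|$. By a theorem
of Alon~\cite{A2}, there is a constant $c_0$ such that
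\begin{equation}\label{alon}
\text{every $k$-choosable graph has average degree at most $e^{c_0k}$.}
\end{equation}
The degeneracy bound thus shows that $ch^*(G)$ is at most exponential in
$ch(G)$. The recent paper~\cite{CCZ} describes the conjecture as the most basic
problem of the area, and as completely open. Our main result establishes it up
to an additive term.

\begin{theo}\label{main}
There is a constant $C$ such that every graph $G$ with maximum degree at most
$\Delta$, where $\Delta\geq2$, satisfies
\[
ch^*(G)\leq C\,(ch(G)+\log\Delta).
\]
\end{theo}

By (\ref{alon}), the additive term can be dropped unless the degrees are very
uneven.

\begin{coro}\label{regular}
The List Packing Conjecture holds for regular graphs. More generally, there is
a constant $C$ such that if $G$ has average degree $d$ and maximum degree at
most $d^A$, where $A\geq1$, then $ch^*(G)\leq CA\cdot ch(G)$.
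\end{coro}

We do not settle the conjecture for graphs whose maximum degree is
superexponential in their choice number. For those we have a polynomial bound.

\begin{theo}\label{general}
There is a constant $C$ such that $ch^*(G)\leq Ck^2\log^2k$ for every $k\geq2$
and every $k$-choosable graph $G$.
\end{theo}

The usual way to keep two choices apart is to partition the set of all colors
at random, as in~\cite{A1} and~\cite{GT}. Every list must then be split
evenly, which costs a term $\log|V|$. We let each vertex order its own list
instead, and ask only that neighbors roughly agree. An {\em ordering} of a list
of size $K$ is a bijection from the list to $[K]$.

\begin{theo}\label{order}
For every $0<\epsilon<1$ there is a constant $C$ with the following property.
Let $G$ have maximum degree at most $\Delta$, where $\Delta\geq2$, and let all
lists have size $K$. If $T\in[K]$ and
\[
TK\geq C\log^2\Delta,
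\]
then each list $S(v)$ has orderings $\sigma_{v,1},\ldots,\sigma_{v,T}$ such
that, for every vertex $v$, all but at most $\epsilon T$ indices $i$ satisfy
\begin{equation}\label{good}
|\sigma_{u,i}(c)-\sigma_{v,i}(c)|\leq\epsilon K
\quad\text{for all neighbors $u$ of $v$ and all $c\in S(u)\cap S(v)$.}
\end{equation}
\end{theo}

The exponent $2$ cannot be lowered. Indeed, if $G$ is bipartite, $T=1$ and
$\epsilon=1/4$, a choice is obtained by taking first colors on one side and
last colors on the other, while Yu and Yu~\cite{YY} constructed bipartite
graphs with choice number at least $(\log\Delta)^{2-o(1)}$. So a single ordering
cannot give theorem~\ref{main}. A packing, however, consists of $K$ choices,
which may use different orderings. This lets us take $T$ proportional to $K$.

\section{Ordering the lists}

This section is devoted to theorem~\ref{order}. We give the colors real
positions which minimize the largest eigenvalue of a matrix of penalties, and
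show that a large value would be unstable. Summing the second variation over a
family of directions is an idea from the theory of harmonic maps (see,
e.g.,~\cite{Le}). Disposing of a few constraints by counting dimensions is
familiar from discrepancy theory~\cite{BF}.

Fix an integer $J\geq1$. Put $\tau=\sqrt{TK}$, so that $\tau\leq K$, and
$\Omega=[T]\times\bigcup_vS(v)$. For an edge $uv$ let
$\Omega_{uv}=[T]\times(S(u)\cup S(v))$. We write $N[v]$ for the closed
neighborhood of $v$. For $y\in\mathbb{R}^\Omega$ and a parameter $q>0$, define
\[
m_{u,i,j}(y)=\frac1K\sum_{c\in S(u)}\cos(j\,y(i,c)),
\]
\[
Z_{v,i}=\sum_{u\in N[v]}\sum_{j=1}^J\cosh(q\,m_{u,i,j}),
\qquad
F_v=\frac1T\sum_{i=1}^T\log Z_{v,i}\geq0.
\]
The partial derivative in the coordinate $\omega\in\Omega$ is denoted by
$\partial_\omega$.

\begin{lemma}\label{F}
The following hold at every point of $\mathbb{R}^\Omega$.
\begin{enumerate}
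\item[(i)] $|\partial_\omega F_v|\leq Jq/\tau^2$ and
$\sum_\omega|\partial_\omega F_v|\leq Jq$. Hence
$\sum_\omega(\partial_\omega F_v)^2\leq J^2q^2/\tau^2$.
\item[(ii)] Every eigenvalue of the Hessian of $F_v$ is at least
$-J^2q/\tau^2$.
\item[(iii)] $\sum_\omega\partial_\omega^2F_v\leq
-F_v+\log(J(\Delta+1))+J^2q^2/K$.
\end{enumerate}
\end{lemma}
{\bf Proof}\,
Fix $i$, and write $Z=Z_{v,i}$, $m=m_{u,i,j}$ and $p=\cosh(qm)/Z$. The numbers
$p$ form a probability distribution on at most $J(\Delta+1)$ pairs $(u,j)$.
Differentiating in any direction, we get
\begin{align*}
(\log Z)'&=q\sum p\tanh(qm)\,m',\\
(\log Z)''&=q\sum p\tanh(qm)\,m''+
q^2\Big[\sum p\,(m')^2-\Big(\sum p\tanh(qm)\,m'\Big)^2\Big].
\end{align*}
Each $m$ depends on $K$ coordinates and has $|\partial_\omega m|\leq J/K$. Its
Hessian is diagonal, with entries of absolute value at most $J^2/K$. The
expression in square brackets is nonnegative, and different values of $i$
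involve disjoint sets of coordinates. This gives (i) and (ii).

For (iii), note that $\sum_\omega\partial_\omega^2m=-j^2m$ and
$\sum_\omega(\partial_\omega m)^2\leq J^2/K$. Since
$t\tanh t\geq\log\cosh t\geq0$ for all real $t$,
\[
\sum_\omega\partial_\omega^2\log Z\leq-\sum p\log\cosh(qm)+\frac{J^2q^2}{K}
=-\log Z+\sum p\log\frac1p+\frac{J^2q^2}{K}.
\]
The entropy $\sum p\log(1/p)$ is at most $\log(J(\Delta+1))$. Now average over
$i$. $\Box$

\begin{lemma}\label{field}
For every $0<\delta<1$ and $J\geq1$ there is a constant $C$ such that, if
$TK\geq C\log^2\Delta$, there are vectors $h_v\in[0,\pi]^\Omega$, $v\in V$, with
\begin{enumerate}
\item[(a)] $|h_u(\omega)-h_v(\omega)|\leq3\delta$ for all $uv\in E$ and
$\omega\in\Omega_{uv}$;
\item[(b)] $\displaystyle\frac1T\sum_{i=1}^T\,
\max_{u\in N[v],\,j\in[J]}|m_{u,i,j}(h_v)|\leq3\delta$ for all $v\in V$.
\end{enumerate}
\end{lemma}
{\bf Proof}\,
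We may assume that $G$ is connected. Implied constants in this proof depend on
$\delta$ and $J$ only. Let $\beta=\beta(\delta,J)>0$ be small, and put
$q=\beta\tau$. As $\tau\geq\sqrt C\log\Delta$, a sufficiently large $C$ ensures
that
\begin{equation}\label{par}
1/\tau\leq\beta,\qquad \log(J(\Delta+1))\leq\beta q,\qquad
e^{\delta q}\geq2\tau^3\Delta.
\end{equation}
In particular $\delta q\geq1$.

For $h\in\mathbb{R}^{V\times\Omega}$ write
$d_{uv}(\omega)=h_u(\omega)-h_v(\omega)$. Let $M=M(h)$ be the symmetric
$V\times V$ matrix whose nonzero entries are
\[
M_{vv}=e^{F_v(h_v)},\qquad
M_{uv}=\sum_{\omega\in\Omega_{uv}}\cosh(q\,d_{uv}(\omega))\quad(uv\in E).
\]
By the Perron--Frobenius theorem, its largest eigenvalue $\rho$ is simple and
has a positive unit eigenvector $x$. In particular $\rho$ is a smooth function
of $h$. If every coordinate of $h$ is replaced by its distance from
$2\pi\mathbb{Z}$, no entry of $M$ increases. Hence $\rho$ attains its minimum
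over the whole of $\mathbb{R}^{V\times\Omega}$ at a point of
$[0,\pi]^{V\times\Omega}$. Fix such a point $h$. From now on $F_v$ and its
derivatives are evaluated at $h_v$.

No entry of $M$ exceeds $\rho$, and $\cosh t\geq e^{|t|}/2$. Thus (a) and (b)
hold if $\rho\leq e^{2\delta q}$. We assume that $\rho>e^{2\delta q}$ and derive
a contradiction.

Put $\nu_v=x_v^2M_{vv}/\rho\leq x_v^2$. For an edge $uv$ put
\[
\mu_{uv}(\omega)=x_ux_v\cosh(q\,d_{uv}(\omega))/\rho
\]
if $\omega\in\Omega_{uv}$, and $\mu_{uv}(\omega)=0$ otherwise. For
$f:V\to\mathbb{R}$ define $\|f\|^2=\sum_vx_v^2f(v)^2$ and
\[
D_\omega(f)=\sum_{uv\in E}\mu_{uv}(\omega)(f(u)-f(v))^2,\qquad
A_\omega(f)=\sum_{uv\in E}\mu_{uv}(\omega)(f(u)^2+f(v)^2).
\]
With $z_v=x_vf(v)$, the equation $Mx=\rho x$ gives
\begin{equation}\label{ident}
\|f\|^2=\sum_v\nu_vf(v)^2+\sum_\omega A_\omega(f),\qquad
\sum_\omega D_\omega(f)=z^{\top}(I-M/\rho)z.
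\end{equation}

\medskip\noindent
{\bf Step 1:}\, The first variation.

\noindent
Let $n_v(\omega)\leq\Delta$ be the number of edges $uv$ at $v$ with
$\omega\in\Omega_{uv}$. Note that $\sum_\omega n_v(\omega)\leq2\tau^2\Delta$. We
claim that for every $\omega$ and $f$,
\begin{equation}\label{hardy}
A_\omega(f)=O\Big(D_\omega(f)+\frac1q\sum_v\nu_v|\partial_\omega F_v|f(v)^2
+e^{-\delta q}\sum_vn_v(\omega)x_v^2f(v)^2\Big).
\end{equation}
Fix $\omega$, and omit it from $\mu_{uv}$, $d_{uv}$ and $h_v$ in this step. Move
the coordinate $\omega$ at each vertex $v$ with velocity $f(v)^2h_v$. The
derivative $\rho'=x^{\top}M'x$ vanishes, that is,
\[
\sum_v\nu_vf(v)^2h_v\,\partial_\omega F_v+
2q\sum_{uv\in E}\mu_{uv}\tanh(qd_{uv})\,(f(u)^2h_u-f(v)^2h_v)=0.
\]
Here
\[
2(f(u)^2h_u-f(v)^2h_v)=(f(u)^2+f(v)^2)\,d_{uv}+(f(u)^2-f(v)^2)(h_u+h_v).
\]
Since $0\leq h_v\leq\pi$, the Cauchy--Schwarz inequality yields
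\[
\sum_{uv\in E}\mu_{uv}\,d_{uv}\tanh(qd_{uv})(f(u)^2+f(v)^2)\leq
2\pi\sqrt{2A_\omega(f)D_\omega(f)}+\frac\pi q\sum_v\nu_v|\partial_\omega F_v|f(v)^2.
\]
All terms on the left are nonnegative, and
$d_{uv}\tanh(qd_{uv})\geq\delta/2$ when $|d_{uv}|\geq\delta$. When
$|d_{uv}|<\delta$ we have $\mu_{uv}\leq e^{-\delta q}x_ux_v$, and so
\[
\mu_{uv}(f(u)^2+f(v)^2)\leq\mu_{uv}(f(u)-f(v))^2+
e^{-\delta q}(x_u^2f(u)^2+x_v^2f(v)^2).
\]
Adding the contributions of the two kinds of edges, we find that $A_\omega(f)$
is at most $(4\pi/\delta)\sqrt{2A_\omega(f)D_\omega(f)}$ plus the right side of
(\ref{hardy}). The former term is at most $A_\omega(f)/2+O(D_\omega(f))$, and
the claim follows.

\medskip\noindent
{\bf Step 2:}\, The second variation.

\noindent
Let $\xi_1=x,\xi_2,\ldots$ be an orthonormal eigenbasis of $M$, with eigenvalues
$\rho=\lambda_1>\lambda_2\geq\cdots$. Let $r\geq1$ be the number of eigenvalues
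which are at least $(1-1/\tau)\rho$. For $l\in[r]$ put
$\theta_l(v)=\xi_l(v)/x_v$, and let $w_v=\sum_{l\leq r}\theta_l(v)^2$. By
orthonormality and (\ref{ident}),
\begin{equation}\label{low}
\sum_vx_v^2w_v=r,\qquad\sum_{l\leq r}\sum_\omega D_\omega(\theta_l)\leq r/\tau.
\end{equation}

To each $a\in\mathbb{R}^{\Omega\times[r]}$ associate the direction $g$ given by
$g_v(\omega)=\sum_la_{\omega,l}\theta_l(v)$. Then $\sum_vx_v^2|g_v|^2=|a|^2$. Let
primes denote derivatives in this direction. The standard formula for a simple
eigenvalue (see~\cite{Ka}) reads
\[
\rho''=x^{\top}M''x+2\sum_{s\geq2}\frac{(\xi_s^{\top}M'x)^2}{\rho-\lambda_s}.
\]
Divide by $\rho$ and discard the terms with $s\leq r$. What remains is the
quadratic form
\[
Q(a)=\sum_v\nu_v\big(F_v''+(F_v')^2\big)+
2q^2\sum_\omega D_\omega\Big(\sum_la_{\omega,l}\theta_l\Big)+2B(a),
\]
where
\[
B(a)=\sum_{s>r}\frac{(\xi_s^{\top}M'x/\rho)^2}{1-\lambda_s/\rho}.
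\]
The equations $\xi_s^{\top}M'x=0$, $s\leq r$, are linear in $a$, and on their
solution space $Q=\rho''/\rho\geq0$. Therefore $Q$ has at most $r$ negative
eigenvalues. By lemma~\ref{F}(ii), $Q(a)\geq-J^2q|a|^2/\tau^2$. Thus
\begin{equation}\label{trlow}
\operatorname{tr}Q\geq-J^2qr/\tau^2\geq-J^2\beta qr.
\end{equation}

\medskip\noindent
{\bf Step 3:}\, The trace of $B$.

\noindent
Let $a$ be the unit vector of the coordinate $(\omega,l)$, and write $b=B(a)$.
Put
\[
z=\sum_{s>r}\frac{\xi_s^{\top}M'x/\rho}{1-\lambda_s/\rho}\,\xi_s,
\qquad f(v)=z_v/x_v.
\]
Then $b=z^{\top}M'x/\rho=z^{\top}(I-M/\rho)z$. Hence $D_\omega(f)\leq b$ by
(\ref{ident}), and $\|f\|^2=|z|^2\leq\tau b$ by the definition of $r$. It follows
from (\ref{hardy}), lemma~\ref{F}(i) and (\ref{par}) that
\[
A_\omega(f)=O(b+\|f\|^2/\tau^2)=O(b).
\]
Moreover,
\begin{align*}
b&=\sum_v\nu_vf(v)\theta_l(v)\partial_\omega F_v\\
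&\qquad+q\sum_{uv\in E}\mu_{uv}(\omega)\tanh(qd_{uv}(\omega))
(\theta_l(u)-\theta_l(v))(f(u)+f(v))\\
&\leq\|f\|\Big(\sum_vx_v^2\theta_l(v)^2(\partial_\omega F_v)^2\Big)^{1/2}
+q\sqrt{2D_\omega(\theta_l)A_\omega(f)}.
\end{align*}
Substituting the bounds for $\|f\|$ and $A_\omega(f)$, we obtain
\[
b=O\Big(\tau\sum_vx_v^2\theta_l(v)^2(\partial_\omega F_v)^2+
q^2D_\omega(\theta_l)\Big).
\]
Sum over $\omega$ and $l$. By lemma~\ref{F}(i) and (\ref{low}),
$\operatorname{tr}B=O(q^2r/\tau)=O(\beta qr)$.

\medskip\noindent
{\bf Step 4:}\, The contradiction.

\noindent
The middle term of $Q$ has trace at most $2q^2r/\tau=2\beta qr$. By
lemma~\ref{F}, (\ref{par}) and the inequality $q^2/K\leq\beta q$, the trace of
the first term is
\[
\sum_v\nu_vw_v\sum_\omega\big(\partial_\omega^2F_v+(\partial_\omega F_v)^2\big)
\leq-\sum_v\nu_vw_vF_v+O(\beta qr).
\]
Comparison with (\ref{trlow}) shows that $\sum_v\nu_vw_vF_v=O(\beta qr)$. Recall
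that $F_v\geq0$. If $F_v<\delta q$, then
$\nu_v\leq e^{-\delta q}x_v^2\leq\beta x_v^2$. Consequently
\[
\sum_v\nu_vw_v\leq\beta r+\frac1{\delta q}\sum_v\nu_vw_vF_v=O(\beta r).
\]
Finally, apply (\ref{ident}) and (\ref{hardy}) to $\theta_1,\ldots,\theta_r$.
Using (\ref{low}), lemma~\ref{F}(i) and (\ref{par}), we get
\[
r=\sum_v\nu_vw_v+\sum_{l,\omega}A_\omega(\theta_l)
=O\Big(\sum_v\nu_vw_v+\frac r\tau+e^{-\delta q}\tau^2\Delta r\Big)=O(\beta r).
\]
This is impossible for small $\beta$, since $r\geq1$. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{order}}\,
There are $J$ and $0<\eta<1$, depending only on $\epsilon$, with the following
property. If $y_1,\ldots,y_K\in[0,\pi]$ and $|\sum_a\cos(jy_a)|\leq\eta K$ for all
$j\in[J]$, then the proportion of the $y_a$ in any interval
$Y\subseteq[0,\pi]$ is within $\epsilon/4$ of $|Y|/\pi$. This follows from the
Erd\H{o}s--Tur\'an inequality (see~\cite{KN}), applied to the points $\pm y_a$
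modulo $2\pi$.

Apply lemma~\ref{field} with $\delta=\epsilon\eta/12$. Let $\sigma_{v,i}$ arrange
$S(v)$ in nondecreasing order of $h_v(i,c)$. Fix a vertex $v$. By (b), all but
at most $\epsilon T$ indices $i$ satisfy $|m_{u,i,j}(h_v)|\leq\eta$ for all
$u\in N[v]$ and $j\in[J]$. Take such an $i$, a vertex $u\in N[v]$ and a color
$c\in S(u)$, and put $t=h_v(i,c)$. By (a),
\[
|\{c'\in S(u):h_v(i,c')<t-6\delta\}|\leq\sigma_{u,i}(c)\leq
|\{c'\in S(u):h_v(i,c')\leq t+6\delta\}|.
\]
Hence $\sigma_{u,i}(c)/K$ is within $\epsilon/4+6\delta/\pi<\epsilon/2$ of
$t/\pi$. As this applies also to $u=v$, the index $i$ satisfies (\ref{good}).
$\Box$

\section{An upper bound for the list packing number}

Here we prove theorem~\ref{main}, in a slightly stronger form which is needed in
the next section. A packing amounts to a perfect matching between $[K]$ and
$S(v)$ for every vertex $v$, such that the matchings of adjacent vertices are
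disjoint. We call the elements of $[K]$ {\em rows}.

All but the last $ch(G)-1$ rows can be filled one after another by choosability.
To finish, we prepare an expanding set of alternatives in the first rows. It
plays the role of Montgomery's robustly matchable graphs~\cite{Mo}, and is built
by the potential method of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lemma}\label{pack}
There is a constant $C$ with the following property. Let $G$ be $k$-choosable
with maximum degree at most $\Delta$, where $\Delta\geq2$, and let all lists
have size $K\geq C(k+\log\Delta)$. For every $v$, let
$X(v)\subseteq[K]\times S(v)$ be a set in which each row and each color occurs
at most $k$ times. Then there is a packing in which the matching of each vertex
$v$ is disjoint from $X(v)$.
\end{lemma}
{\bf Proof}\,
Put $t=\lfloor K/36\rfloor$ and $T=3t$. If $C$ is large, then $t\geq K/40$,
$k\leq t/8$, and theorem~\ref{order} applies with $\epsilon=1/8$. For $j\in[T]$
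define
\[
R_{2j-1}(v)=\{c\in S(v):\sigma_{v,j}(c)\leq K/3\},\qquad
R_{2j}(v)=\{c\in S(v):\sigma_{v,j}(c)>2K/3\}.
\]
Each of these sets has at least $12t$ elements.

\medskip\noindent
{\bf Step 1:}\, The first $6t$ rows.

\noindent
For $i=1,\ldots,6t$ in turn, take a choice $f_i$ such that, for every $v$,
\[
f_i(v)\in R_i(v)-\{f_1(v),\ldots,f_{i-1}(v)\},\qquad(i,f_i(v))\notin X(v).
\]
This is possible, as at least $6t-k\geq k$ colors are available at each vertex.

For $c\in S(v)$, call a row $i\in[6t]$ {\em free} for $(v,c)$ if
$(i,c)\notin X(v)$ and no neighbor $u$ of $v$ has $f_i(u)=c$. Suppose that the
index $j$ satisfies (\ref{good}) at $v$. If $\sigma_{v,j}(c)\geq K/2$, then
$c\notin R_{2j-1}(u)$ for all neighbors $u$ of $v$. Otherwise $c\notin R_{2j}(u)$
for all of them. Split $[6t]$ into three intervals $I_1,I_2,I_3$ of length $2t$.
Each consists of $t$ pairs $\{2j-1,2j\}$, and so contains at least
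$t-3t/8-k\geq t/2$ rows which are free for $(v,c)$.

\medskip\noindent
{\bf Step 2:}\, Three alternative rows for each color.

\noindent
Let $V_c=\{v:c\in S(v)\}$. For every color $c$ and every $b\in[3]$ we construct
a proper coloring $g_{c,b}:V_c\to I_b$ of $G[V_c]$, in which the row
$g_{c,b}(v)$ is free for $(v,c)$. We do this so that
\begin{equation}\label{expand}
|\{g_{c,b}(v):c\in A,\ b\in[3]\}|>|A|
\quad\text{whenever $A\subseteq S(v)$ and $1\leq|A|\leq2k$.}
\end{equation}
The pairs $(c,b)$ are treated one at a time. For each vertex $v$ put
\[
\Psi_v=\sum_{A,U}\ \prod_{c\in A}\prod_{b=1}^3\psi_{v,c,b}(U),
\]
where the sum is over $A\subseteq S(v)$ and $U\subseteq[6t]$ with
$1\leq|A|=|U|\leq2k$. The factor $\psi_{v,c,b}(U)$ equals $4|U|/t$ until $(c,b)$
is treated. Afterwards it is $1$ if $g_{c,b}(v)\in U$, and $0$ otherwise. At the
start, for large $C$,
\[
\Psi_v=\sum_{a=1}^{2k}\binom Ka\binom{6t}a\Big(\frac{4a}t\Big)^{3a}
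\leq\sum_{a=1}^{2k}\Big(\frac{768e^2Kk}{t^2}\Big)^a<1.
\]

Consider the turn of $(c,b)$, and let $v\in V_c$. If $g_{c,b}(v)$ were chosen
uniformly among the rows of $I_b$ which are free for $(v,c)$, it would lie in
$U$ with probability at most $2|U|/t$. The sum of the terms of $\Psi_v$ with
$c\in A$ would then have expectation at most half its present value. By Markov's
inequality, at least $t/4\geq k$ of these rows do not increase $\Psi_v$. Regard
them as the list of $v$, and let $g_{c,b}$ be a choice for $G[V_c]$ from these
lists.

At the end $\Psi_v<1$, and each of its terms is $0$ or $1$. So all terms vanish,
which proves (\ref{expand}).

\medskip\noindent
{\bf Step 3:}\, The remaining rows.

\noindent
Let $H_v$ be the bipartite graph between the rows and $S(v)$ whose edges are the
pairs $(i,f_i(v))$, $i\in[6t]$, and the pairs $(g_{c,b}(v),c)$. It has no edge
in $X(v)$. If $u$ and $v$ are adjacent, then $H_u$ and $H_v$ have no common
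edge. Indeed, all the colorings $f_i$ and $g_{c,b}$ are proper, the intervals
$I_b$ are disjoint, and the rows used in step~2 are free.

We add the rows $i=6t+1,\ldots,K$ in turn, keeping these two properties. Suppose
that each $H_v$ has edges only in the rows $[i-1]$, and has a matching covering
these rows. For $i=6t+1$ this holds by step~1. Fix $v$, such a matching, and a
color $c_0\in S(v)$ which it misses. Let $A$ be the set of colors reachable from
$c_0$ by alternating paths, including $c_0$. Every color of $A$ is missed by
some matching covering $[i-1]$. Every row adjacent to $A$ is matched into
$A-\{c_0\}$, so $A$ has fewer than $|A|$ neighbors. By (\ref{expand}), $|A|>2k$.

Thus more than $k$ colors $c\in A$ satisfy $(i,c)\notin X(v)$. Let $f_i$ be a
choice from these sets of colors, and add the edge $(i,f_i(v))$ to each $H_v$.
Now $H_v$ has a matching covering $[i]$. After the last row each $H_v$ has a
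perfect matching, and these matchings form the required packing. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{main}}\,
Take $k=ch(G)$ and $X(v)=\emptyset$ in lemma~\ref{pack}. $\Box$

\medskip\noindent
{\bf Proof of Corollary~\ref{regular}}\,
Put $\Delta=\max(2,d^A)$. By (\ref{alon}), $\log\Delta=O(A\cdot ch(G))$, and
theorem~\ref{main} gives the bound. For a regular graph take $A=1$. $\Box$

\section{Graphs with arbitrary degrees}

To remove the dependence on the maximum degree, we arrange the vertices in
levels. Edges between distant levels are handled by the sets $X(v)$ of
lemma~\ref{pack}, and edges between consecutive levels by theorem~\ref{order}.
In this section $k\geq2$ and $G$ is $k$-choosable. The first lemma is a random
version of the well known proof that $K_{k,k^k}$ is not
$k$-choosable~\cite{ERT}.

\begin{lemma}\label{count}
Let $P=k(ek)^k$. For every $A\subseteq V$, at most $P|A|$ vertices have $k$ or
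more neighbors in $A$.
\end{lemma}
{\bf Proof}\,
Let $B$ be the set of such vertices outside $A$. A random function
$\gamma:A\to[k]$ takes all $k$ values on the neighbors of a given vertex of $B$
with probability at least $k!/k^k\geq e^{-k}$. Fix $\gamma$ for which this
happens at all vertices of a set $B'\subseteq B$ with $|B'|\geq e^{-k}|B|$.

Give each $a\in A$ the list $\{\gamma(a)\}\times[k]$. Give each vertex of $B'$,
independently, a list $\{(1,y_1),\ldots,(k,y_k)\}$ with $y$ uniform in $[k]^k$.
For each of the $k^{|A|}$ ways to color $A$, the whole list of a given vertex of
$B'$ appears on its neighbors with probability at least $k^{-k}$. Since
$G[A\cup B']$ always has a choice,
\[
1\leq k^{|A|}(1-k^{-k})^{|B'|}.
\]
Hence $|B|\leq(ek)^k|A|\log k$, and $|A|+|B|\leq P|A|$. $\Box$

\begin{lemma}\label{levels}
There are a number $D\geq2$ with $\log D=O(k\log k)$ and a function
$\ell:V\to\{0,1,2,\ldots\}$ such that every vertex $v$ has
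\begin{enumerate}
\item[(a)] fewer than $k$ neighbors $u$ with $\ell(u)\geq\ell(v)+2$;
\item[(b)] at most $D$ neighbors $u$ with $\ell(u)\geq\ell(v)-1$.
\end{enumerate}
\end{lemma}
{\bf Proof}\,
By (\ref{alon}), every subgraph of $G$ has average degree at most $d=e^{c_0k}$.
Put $\lambda=2P$ and $D=4d\lambda^2$. Start with $\ell=0$. As long as some vertex
$v$ violates (a) or (b), increase $\ell(v)$ by $1$. We must show that this
process stops.

Let $A_j=\{v:\ell(v)\geq j\}$. These sets only grow. Therefore, at any time and
for every $j\geq0$, each vertex of $A_{j+1}$ has at least $k$ neighbors in
$A_{j+2}$ or has degree greater than $D$ in $G[A_{j-1}]$. By lemma~\ref{count},
\[
|A_{j+1}|\leq P|A_{j+2}|+\frac dD|A_{j-1}|.
\]
Multiply by $\lambda^{j+1}$ and sum over $j\geq0$. The finite sum
$W=\sum_{j\geq1}\lambda^j|A_j|$ satisfies $W\leq W/2+(W+2|V|)/4$, and so
$W\leq2|V|$. But every step increases $W$ by at least $1$. $\Box$

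\medskip\noindent
{\bf Proof of Theorem~\ref{general}}\,
Take $\ell$ and $D$ from lemma~\ref{levels}, and call $\ell(v)$ the level of
$v$. The edges whose ends differ in level by at most $1$ form a spanning
subgraph $G'$ with maximum degree at most $D$. Let all lists have size $K=4n$,
where $n=\lceil C_1(k+\log^2D)\rceil$ and $C_1$ is a large absolute constant.
Then $K=O(k^2\log^2k)$, and it suffices to find a packing.

Apply theorem~\ref{order} to $G'$ with $T=1$ and $\epsilon=1/4$. As
$\epsilon T<1$, the single index satisfies (\ref{good}) at every vertex. Cut each
ordered list into consecutive blocks $S_1(v),\ldots,S_4(v)$ of size $n$. With
subscripts read modulo $4$,
\begin{equation}\label{blocks}
S_j(u)\cap S_{j+2}(v)=\emptyset\quad\text{for every edge $uv$ of $G'$.}
\end{equation}
Split the rows into sets $I_1,\ldots,I_4$ of size $n$. A vertex $v$ of even level
will match $I_j$ with $S_j(v)$, and a vertex of odd level will match $I_j$ with
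$S_{j+2}(v)$. By (\ref{blocks}), adjacent vertices of consecutive levels then
have disjoint matchings.

Treat the levels from the highest to the lowest. When the level of $v$ is
reached, let $X(v)$ be the union of the matchings of its neighbors of level at
least $\ell(v)+2$. There are fewer than $k$ such neighbors, so each row and each
color occurs fewer than $k$ times in $X(v)$. The subgraph induced on the level is
$k$-choosable and has maximum degree at most $D$. For each $j$, apply
lemma~\ref{pack} to this subgraph, with the rows $I_j$, the blocks assigned to
$I_j$ as lists, and the corresponding parts of the sets $X(v)$.

The four matchings obtained at $v$ form a perfect matching between $[K]$ and
$S(v)$. It is disjoint from the matchings of the neighbors of $v$ on the same
level, and from those of its neighbors two or more levels higher. Every edge of
$G$ has now been accounted for, and we have a packing. $\Box$

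\end{document}
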